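\documentclass[11pt,reqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[colorlinks=true, urlcolor=blue, linkcolor=blue, citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sPN}{\mathcal{PN}}
\newcommand{\sm}{\mathrm{sm}}
\newcommand{\sing}{\mathrm{sing}}
\newcommand{\DL}{\mathrm{DL}}
\newcommand{\EDD}{\mathrm{EDD}}
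\newcommand{\df}{\mathrm{def}}

\title{Degrees of Euclidean distance data loci via ruled joins}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Di Rocco, Gustafsson and Sodomaco expressed the degree of the ED data locus of a projective variety $X$ given a subvariety $Z$, multiplied by the conditional ED degree, as a sum of relative multidegrees. We give a short proof of this formula. The conditional ED correspondence is the cone over a ruled join, and the map to the data space is a linear projection, so both sides equal the degree of the join. The argument needs no ED regularity, smoothness, biduality or characteristic classes. It also shows that the hypothesis on the diagonal is necessary. We deduce the formula for complete intersections, and we give an independent short proof of the relative biduality theorem.
\end{abstract}

\maketitle

\section{Introduction}

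A smooth point $x$ of an algebraic variety $X$ is critical for the squared distance from a data point $u$ when $u-x$ is normal to $X$ at $x$. The number of complex critical points for generic $u$ is the {\em Euclidean Distance (ED) degree} of $X$. For a projective variety whose conormal variety avoids the diagonal, Draisma, Horobe\c{t}, Ottaviani, Sturmfels and Thomas showed that this number is the sum of the polar degrees \cite[Theorem 5.4]{DHOST}.

One may also ask for critical points on a prescribed subvariety $Z\subset X$. The data points that have one form the {\em ED data locus} $\DL_{X|Z}$, a variant of the data loci of Horobe\c{t} and Rodriguez \cite{HR}. A generic point of this locus has a constant number $\EDD(X|Z)$ of critical points on $Z$, the {\em conditional ED degree}. Di Rocco, Gustafsson and Sodomaco \cite{DGS} developed a theory of tangency relative to $Z$ and used it to compute the product $\EDD(X|Z)\deg(\DL_{X|Z})$. The main purpose of this paper is to give a simpler proof of their formula, Theorem \ref{thm: degree} below.

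The idea is to keep a point $x$ and a normal vector $y$ together as a single point $[x:y]\in\PP^{2N+1}$. These points fill a variety $J$ ruled by lines, whose degree is the sum of the multidegrees of the relative conormal variety. The data point is $u=x+y$, so the data locus is a linear projection of $J$. The formula then says that projecting from a center disjoint from $J$ preserves the degree, once the image is counted with multiplicity.

\begin{example}\label{ex: intro}
Let $X\subset\PP^3$ be the quadric of $2\times2$ matrices of rank one, with the sum of the squares of the entries as quadratic form. Let $Z$ be the line of matrices with zero second row. A point of $Z$ and a generator of the normal space to $X$ there are
\[
x=\begin{pmatrix}a&b\\0&0\end{pmatrix},\qquad y=\begin{pmatrix}0&0\\-b&a\end{pmatrix}.
\]
The curve of pairs $([x],[y])$ maps isomorphically onto a line in each factor, so its two multidegrees equal $1$. The points $[\lambda x:\mu y]$ fill a quadric surface $J\subset\PP^7$. Addition maps $J$ isomorphically onto the quadric of matrices with orthogonal rows, which is $\DL_{X|Z}$. Here the formula reads $1\cdot2=1+1$.\hfill$\diamondsuit$
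\end{example}

The proof in \cite{DGS} follows \cite{DHOST}. It passes to a joint correspondence in $\PP^N\times\PP^N\times\C^{N+1}$, finds its equations, and intersects the conormal variety with a determinantal variety of collinear triples, whose class has to be known. Aluffi and Harris \cite{AH} use the same determinantal variety when $Z=X$. A second route goes through Chern and Segre classes of the Euclidean normal bundle, see \cite{Pie} for $Z=X$ and \cite[Theorem 7.8]{DGS} for smooth $X$ and $Z$. Our proof uses neither construction.

Its ingredients, taken separately, are known. The addition map on the conormal variety appears in \cite[\S5]{DHOST}, \cite{HR} and \cite[\S5]{DGS}. Projecting a ruled join is a classical way to compute degrees of secant varieties, see \cite[\S3]{CS} and \cite[Example 8.4.5]{Ful}. The degree of $J$ is a special case of a formula of Eisenbud and Sammartano \cite[Theorem 2.2(3)]{ES}. We prove this case in Lemma \ref{lem: join} by their reduction to products of linear spaces. Our contribution is to read the conditional ED problem as a projection of this join.

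Throughout, $Z\subset X\subsetneq\PP^N$ are reduced and irreducible projective varieties of dimensions $d$ and $n$, with $Z\not\subset X_{\sing}$. No result of \cite{DGS} is used in the proofs.

In Section \ref{sec: preliminaries}, we fix notation and list the standard facts that we need. In Section \ref{sec: duality}, we reprove the relative biduality theorem \cite[Theorem 1.3]{DGS} by comparing the dimensions of two nested irreducible varieties. That section is independent of the later ones.

\begin{theorem}\label{thm: biduality}
Over an algebraically closed field of characteristic zero, let $X$ be dual regular relative to $Z$. Then these conditions are equivalent:
\begin{enumerate}
\item $\df(X,Z)=\df(X)$;
\item $W_{X,Z}=W_{X^\vee,X_Z^\vee}$ (relative reflexivity);
\item $Z=(X^\vee)^\vee_{X_Z^\vee}$ (relative reciprocity).
\end{enumerate}
\end{theorem}

In Section \ref{sec: joins}, we describe complex ED data loci by means of ruled joins. In Section \ref{sec: degrees}, we deduce the main result. Here $\sPN_{X,Z}\subset\PP^N\times\PP^N$ is the relative conormal variety, viewed through the quadratic form, and the $\delta_i(X,Z)$ are its multidegrees.

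\begin{theorem}\label{thm: degree}
Suppose that $\sPN_{X,Z}$ does not meet the diagonal $\Delta\subset\PP^N\times\PP^N$. Then $\EDD(X|Z)$ is finite, $\DL_{X|Z}$ is irreducible of codimension $n-d$, and
\begin{equation}\label{eq: main}
\EDD(X|Z)\deg(\DL_{X|Z})=\sum_{i=0}^d\delta_i(X,Z)\,.
\end{equation}
\end{theorem}

This is \cite[Theorem 1.5]{DGS}, except that there $X$ is assumed to be ED regular given $Z$. Of that assumption we keep only $Z\not\subset X_{\sing}$. The case $Z=X$ is \cite[Theorem 5.4]{DHOST}. Proposition \ref{prop: converse} shows that \eqref{eq: main} fails whenever the diagonal is met. Finally, we recover \cite[Theorem 1.6]{DGS} without assuming ED regularity or smoothness of $Z$.

\begin{theorem}\label{thm: ci}
Let $X$ be a smooth complete intersection of hypersurfaces of degrees $d_1,\ldots,d_s$ that is transversal to the isotropic quadric, for instance a generic one. Then
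\[
\EDD(X|Z)\deg(\DL_{X|Z})=\deg(Z)\sum_{i_1+\cdots+i_s\le d}(d_1-1)^{i_1}\cdots(d_s-1)^{i_s}\,.
\]
\end{theorem}

\section{Preliminaries on conormal varieties and multidegrees}\label{sec: preliminaries}

Let $\K$ be algebraically closed of characteristic zero, $V=\K^{N+1}$ and $\PP^N=\PP(V)$. We write $\widehat X\subset V$ for the affine cone over $X$, and $\pr_1,\pr_2$ for the two projections of a product. The terminology is that of \cite{DGS}.

\begin{definition}
Let $W_X^\circ\subset\PP^N\times(\PP^N)^\vee$ be the set of pairs $(x,H)$ with $x\in X_{\sm}$ and $H\supset T_xX$. Its closure $W_X$ is the {\em conormal variety} of $X$, and $X^\vee\coloneqq\pr_2(W_X)$ is the {\em dual variety}. The {\em relative conormal variety} $W_{X,Z}$ is the closure of $W_X^\circ\cap\pr_1^{-1}(Z)$, and $X_Z^\vee\coloneqq\pr_2(W_{X,Z})$ is the {\em relative dual variety}.
\end{definition}

The set $W_X^\circ$ is a $\PP^{N-n-1}$-bundle over $X_{\sm}$, closed in $X_{\sm}\times(\PP^N)^\vee$. Therefore $W_X^\circ=W_X\cap\pr_1^{-1}(X_{\sm})$, and $W_{X,Z}$ is irreducible, with
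\begin{equation}\label{eq: dim}
\pr_1(W_{X,Z})=Z\,,\qquad m\coloneqq\dim(W_{X,Z})=d+N-1-n\,.
\end{equation}

We use three standard facts on Chow groups.
\begin{enumerate}
\item[(F1)] A subvariety $W\subset\PP^N\times\PP^N$ of dimension $m\le N$ has class
\[
[W]=\sum_{i=0}^m\delta_i(W)\,[\PP^i\times\PP^{m-i}]\,,\qquad\delta_i(W)\coloneqq\int h^i(h')^{m-i}[W]\,,
\]
where $h,h'$ are the hyperplane classes of the factors \cite[\S\S8.3--8.4]{Ful}. The $\delta_i(W)$ are the {\em multidegrees} of $W$.
\item[(F2)] Proper pushforward and flat pullback preserve rational equivalence \cite[Theorems 1.4 and 1.7]{Ful}. Recall that $f_*[Y]=e\,[f(Y)]$ if the generic fiber of $Y\to f(Y)$ consists of $e<\infty$ points, and $f_*[Y]=0$ otherwise.
\item[(F3)] For a proper morphism $f$, a divisor class $\xi$ and a cycle class $z$, one has $f_*(f^*\xi\cdot z)=\xi\cdot f_*z$ \cite[Proposition 2.5(c)]{Ful}.
\end{enumerate}
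We set $\delta_i(X,Z)\coloneqq\delta_i(W_{X,Z})$. A generic linear space of codimension $i>d$ misses $Z$, hence
\begin{equation}\label{eq: vanishing}
\delta_i(X,Z)=0\quad\text{for $i>d$.}
\end{equation}

\section{Relative reflexivity and biduality}\label{sec: duality}

\begin{definition}
The {\em defects} $\df(X)$ and $\df(X,Z)$ are the dimensions of the generic fibers of $W_X\to X^\vee$ and $W_{X,Z}\to X_Z^\vee$. The variety $X$ is {\em dual regular relative to $Z$} if some $(x,H)\in W_{X,Z}$ has $x\in X_{\sm}$ and $H\in(X^\vee)_{\sm}$.
\end{definition}

We identify $\PP^N\times(\PP^N)^\vee$ with $(\PP^N)^\vee\times\PP^N$ by exchanging the factors. For completeness, we include the classical reflexivity theorem with its usual proof, see \cite{Kle}.

\begin{lemma}\label{lem: reflexivity}
$W_X=W_{X^\vee}$.
\end{lemma}
\begin{proof}
Let $U$ be the smooth variety of pairs of nonzero vectors $(x,y)\in V\times V^*$ that represent points of $W_X^\circ$. On $U$, the function $y(x)$ and the $1$-form $y(dx)$ vanish. Differentiating the function gives $(dy)(x)=0$. By generic smoothness, at a generic point of $U$ the differential $dy$ maps onto the tangent space at $y$ of the cone over $X^\vee$. Hence $x$ annihilates that tangent space. This proves $W_X\subset W_{X^\vee}$, and both are irreducible of dimension $N-1$.
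\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: biduality}]
Put $Y=X_Z^\vee$, $R=W_{X,Z}$ and $S=W_{X^\vee,Y}$. By Lemma \ref{lem: reflexivity},
\[
R=\overline{\{(x,H)\in W_X\mid x\in Z\cap X_{\sm}\}}\,,\qquad S=\overline{\{(x,H)\in W_X\mid H\in Y\cap(X^\vee)_{\sm}\}}\,.
\]
Dual regularity provides a point $p\in R$ whose two coordinates are smooth points of $X$ and $X^\vee$. In particular $Y\not\subset(X^\vee)_{\sing}$, so $S$ is irreducible, as is $R$.

The points of $R$ with $H\in(X^\vee)_{\sm}$ lie in $S$. They form an open subset of $R$ containing $p$, so $R\subset S$. By the definition of the defects, and by \eqref{eq: dim} applied to $Y\subset X^\vee$,
\[
\dim(R)=\dim(Y)+\df(X,Z)\,,\qquad\dim(S)=\dim(Y)+N-1-\dim(X^\vee)=\dim(Y)+\df(X)\,.
\]
This gives $(1)\Leftrightarrow(2)$. Since $\pr_1(R)=Z$ and $\pr_1(S)=(X^\vee)^\vee_Y$, we also have $(2)\Rightarrow(3)$. If $(3)$ holds, then the points of $S$ with $x\in X_{\sm}$ lie in $R$. They form an open subset of $S$ containing $p$, so $S\subset R$ and $(2)$ holds.
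\end{proof}

\section{ED data loci and ruled joins}\label{sec: joins}

From now on $\K=\C$, and $V$ carries the form $\langle x,y\rangle=\sum_ix_iy_i$. The {\em isotropic quadric} $Q\subset\PP^N$ has equation $\langle x,x\rangle=0$. For $[x]\in X_{\sm}$, the {\em normal space} $N_xX\coloneqq(T_x\widehat X)^\perp$ has dimension $N-n$ and depends only on $[x]$. The set
\[
\sN^\circ\coloneqq\{(x,y)\in V\oplus V\mid x\neq0\,,\ [x]\in Z\cap X_{\sm}\,,\ y\in N_xX\}
\]
is a vector bundle of rank $N-n$ over a dense open subset of $\widehat Z$. Its closure $\sN_{X|Z}$ is therefore an irreducible cone of dimension $m+2$.

We let $\sPN_{X,Z}\subset\PP^N\times\PP^N$ be the closure of the set of pairs $([x],[y])$ with $(x,y)\in\sN^\circ$ and $y\ne0$. The isomorphism $[y]\mapsto y^\perp$ from $\PP^N$ to $(\PP^N)^\vee$ identifies it with $W_{X,Z}$. Thus it has dimension $m$ and multidegrees $\delta_i(X,Z)$.

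\begin{definition}
The {\em conditional ED correspondence} $\sE_{X|Z}\subset V\times V$ is the closure of the set of pairs $(x,u)$ with $(x,u-x)\in\sN^\circ$. The {\em ED data locus} is the cone $\DL_{X|Z}\coloneqq\overline{\pr_2(\sE_{X|Z})}\subset V$, and its degree is that of $\PP(\DL_{X|Z})$. The {\em conditional ED degree} $\EDD(X|Z)$ is the cardinality of the generic fiber of $\pr_2\colon\sE_{X|Z}\to\DL_{X|Z}$.
\end{definition}

If $\EDD(X|Z)$ is finite, the points added in the closure of the correspondence form a set of dimension less than $\dim(\DL_{X|Z})$. The generic fiber then avoids them and consists of actual critical points.

For $w=([x],[y])\in\PP^N\times\PP^N$, consider the line
\[
\ell_w\coloneqq\{[\lambda x:\mu y]\mid[\lambda:\mu]\in\PP^1\}\subset\PP(V\oplus V)=\PP^{2N+1}\,.
\]
A point $[x:y]$ with $x\neq0$ and $y\neq0$ lies on exactly one such line, namely $\ell_{([x],[y])}$. The {\em ruled join} along a subvariety $W\subset\PP^N\times\PP^N$ is $J(W)\coloneqq\bigcup_{w\in W}\ell_w$.

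\begin{lemma}\label{lem: join}
If $W$ is irreducible of dimension $m\le N$, then $J(W)$ is an irreducible projective variety of dimension $m+1$ and degree $\sum_{i=0}^m\delta_i(W)$.
\end{lemma}
\begin{proof}
Let $\sL=\{(w,p)\mid p\in\ell_w\}$, with projections $\alpha$ to $\PP^N\times\PP^N$ and $\beta$ to $\PP^{2N+1}$. Then $\alpha$ is a $\PP^1$-bundle and $\beta$ is proper. Moreover $\beta$ maps $\alpha^{-1}(W)$ birationally onto $J(W)$, with inverse $[x:y]\mapsto(([x],[y]),[x:y])$. So $J(W)$ is closed and irreducible of dimension $m+1$, and $[J(W)]=\beta_*\alpha^*[W]$. By (F2), the degree of $J(W)$ is thus a linear function of the class $[W]$. This function takes the value $1$ on a product of linear spaces, because $J(\PP(V_1)\times\PP(V_2))=\PP(V_1\oplus V_2)$. Now apply (F1).
\end{proof}

Put $J\coloneqq J(\sPN_{X,Z})$. Addition of vectors defines the linear projection with center $C\coloneqq\{[x:-x]\mid x\neq0\}$, and we restrict it to $J$:
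\[
\gamma\colon J\setminus C\to\PP^N\,,\qquad\gamma([x:y])=[x+y]\,.
\]

\begin{lemma}\label{lem: dictionary}
The projection $\gamma$ has the following properties.
\begin{enumerate}
\item $J\cap C=\emptyset$ if and only if $\sPN_{X,Z}\cap\Delta=\emptyset$.
\item The closure of the image of $\gamma$ is $\PP(\DL_{X|Z})$, and the generic fiber has cardinality $\EDD(X|Z)$.
\end{enumerate}
\end{lemma}
\begin{proof}
$(1)$ The point $[x:-x]$ lies on $\ell_w$ only for $w=([x],[x])$.

$(2)$ The points $[x:y]$ with $(x,y)\in\sN^\circ$ and $y\neq0$ lie in $J$ and are dense in $\PP(\sN_{X|Z})$. Both varieties are irreducible of dimension $m+1$, so $J=\PP(\sN_{X|Z})$. The linear automorphism $(x,y)\mapsto(x,x+y)$ carries $\sN_{X|Z}$ onto $\sE_{X|Z}$. For $u\ne0$, each point of $\gamma^{-1}([u])$ has exactly one representative $(x,y)$ with $x+y=u$. Hence $\gamma^{-1}([u])$ is in bijection with the fiber of $\sE_{X|Z}$ over $u$, and both claims follow.
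\end{proof}

\section{Degrees of ED data loci}\label{sec: degrees}

\begin{proof}[Proof of Theorem \ref{thm: degree}]
By Lemma \ref{lem: dictionary}(1), $\gamma$ is a morphism on all of $J$. It is given by linear forms, so the hyperplane class $\xi$ of $\PP^N$ pulls back to the hyperplane class of $J$. By \eqref{eq: vanishing}, Lemma \ref{lem: join} and (F3),
\[
\sum_{i=0}^d\delta_i(X,Z)=\deg(J)=\int(\gamma^*\xi)^{m+1}[J]=\int\xi^{m+1}\,\gamma_*[J]\,.
\]
As $\deg(J)>0$, we have $\gamma_*[J]\neq0$, so $\gamma$ is generically finite onto its image. By Lemma \ref{lem: dictionary}(2), $\PP(\DL_{X|Z})$ is then irreducible of dimension $m+1=N-(n-d)$, and $\gamma_*[J]=\EDD(X|Z)\,[\PP(\DL_{X|Z})]$. Substituting gives \eqref{eq: main}.
\end{proof}

\begin{remark}
ED regularity \cite[Definition 6.3]{DGS} requires, among other things, that $Z\not\subset Q$. The proof above does not. For $X$ as in Example \ref{ex: intro}, take for $Z$ the point with $(a,b)=(1,\sqrt{-1})$. Then $Z\subset Q$, while $\sPN_{X,Z}$ is the single point $([x],[y])\notin\Delta$. The data locus is spanned by $x$ and $y$, and both sides of \eqref{eq: main} equal $1$.
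\end{remark}

The same projection shows that the hypothesis on the diagonal cannot be weakened. For $Z=X$, exact formulas for the difference between the two sides of \eqref{eq: main} are given in \cite{AH} and \cite{MRW}.

\begin{proposition}\label{prop: converse}
If $\EDD(X|Z)$ is finite and $\sPN_{X,Z}$ meets $\Delta$, then
\[
\EDD(X|Z)\deg(\DL_{X|Z})<\sum_{i=0}^d\delta_i(X,Z)\,.
\]
\end{proposition}
\begin{proof}
Call $e$ the left-hand side. By Lemma \ref{lem: dictionary}(2), $\PP(\DL_{X|Z})$ has dimension $m+1$. A generic linear space $L\subset\PP^N$ of codimension $m+1$ meets it in $\deg(\DL_{X|Z})$ points, each having $\EDD(X|Z)$ preimages under $\gamma$. Let $M\subset\PP^{2N+1}$ be the linear space formed by $C$ and the points $[x:y]\notin C$ with $[x+y]\in L$. Then $J\cap M$ consists of $e$ points outside $C$, together with the closed set $J\cap C$, which is nonempty by Lemma \ref{lem: dictionary}(1). It therefore has more than $e$ irreducible components. By B\'ezout's inequality \cite[Example 8.4.2]{Ful}, the number of components of an intersection of two projective varieties is at most the product of their degrees. Hence $e<\deg(J)$, and we conclude by Lemma \ref{lem: join} and \eqref{eq: vanishing}.
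\end{proof}

For complete intersections it remains to evaluate the multidegrees. This is a standard computation, and it is the only place where we use characteristic classes. If $E$ is a vector bundle of rank $s$ on $Z$ and $\pi\colon P(E)\to Z$ is its bundle of lines, then
\begin{equation}\label{eq: segre}
\sum_{k\ge0}\pi_*\bigl(c_1(\sO_{P(E)}(1))^{s-1+k}\,[P(E)]\bigr)=c(E)^{-1}\,[Z]\,,
\end{equation}
whether or not $Z$ is smooth \cite[\S\S3.1--3.2]{Ful}.

\begin{proof}[Proof of Theorem \ref{thm: ci}]
A generic complete intersection is smooth and transversal to $Q$ by Bertini's theorem. Since $X$ is smooth, $\sPN_{X,Z}$ is the bundle of lines in the spaces $N_xX$ for $[x]\in Z$. If it contained $([x],[x])$, then $x\in T_x\widehat X\subset x^\perp$. This would mean that $[x]\in Q$ and $T_x\widehat X\subset T_x\widehat Q$, against transversality. So Theorem \ref{thm: degree} applies.

The gradients of the $s=N-n$ equations of $X$ form a basis of each $N_xX$. They embed $E=\bigoplus_{j=1}^s\sO_Z(1-d_j)$ as a subbundle of $V\otimes\sO_Z$, with $P(E)=\sPN_{X,Z}$ and $c_1(\sO_{P(E)}(1))=h'$. We have $c(E)=\prod_j(1-(d_j-1)h)$ and $m=s-1+d$. For $0\le i\le d$, equation \eqref{eq: segre} and (F3) give
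\[
\delta_i(X,Z)=\int h^i(h')^{s-1+(d-i)}[P(E)]=\deg(Z)\sum_{i_1+\cdots+i_s=d-i}(d_1-1)^{i_1}\cdots(d_s-1)^{i_s}\,.
\]
Summing over $i$ completes the proof.
\end{proof}

\end{document}
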